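# Attraction between stable localized vegetation patches in water-limited environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near the onset of bistability, dryland vegetation obeys a nonvariational Swift–Hohenberg equation whose fourth-order term vanishes on bare soil. The interaction between localized patches of this equation has been reported to be always repulsive. We show that this is not so. We first prove an interaction law for any number of well separated stable patches, in one and two dimensions. A single coefficient decides between attraction and repulsion. For an open set of positive parameters in one dimension, we then construct a single-humped patch, prove that it is stable, and show that its coefficient is negative. Two such patches approach each other according to $\dot r\simeq-8e^{-2r}$. All results are analytical.

## 1. Introduction

Plant cover in arid landscapes often breaks up into patches separated by bare soil. Facilitation and competition between plants suffice to produce this fragmentation [1]. In the weak-gradient limit they lead to one partial differential equation for the biomass [2], which supports localized patches [3]. The slow interaction between patches then determines how a fragmented landscape is arranged.

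Tlidi, Berríos-Caro, Pinto-Ramo, Vladimirov and Clerc [4] obtained the law $\dot r=Ae^{-\beta r}$ for two patches from a formal solvability condition. They found $A>0$ numerically for the parameters of their simulations, and concluded that patches always repel. The same conclusion is drawn in [5]. Multi-peak states and wide patches have been computed in [6,7]. These concern structure within the vegetated region, rather than the interaction of distant patches across bare soil. Rigorous theories of weakly interacting pulses exist for semilinear parabolic systems [8,9], but the vegetation equation is quasilinear and degenerate.

Here we prove the interaction law for this equation, and we disprove the universality of repulsion. It is classical that the unstable pulses of a scalar reaction–diffusion equation attract, so the essential point is that our patches are stable. To our knowledge, the stability of a patch of this model had so far been established only numerically.

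Section 2 introduces the model. Section 3 gives the interaction law and Sec. 4 the attracting patches. We conclude in Sec. 5. The proofs are in Appendices A and B.

## 2. The vegetation model and its localized patches

In dimension $d=1$ or $2$, the biomass $u$ obeys

$$\partial_tu=F(u):=-u(\eta-\kappa u+u^2)+(\delta-\gamma u)\nabla^2u-\alpha u\nabla^4u, \tag{1}$$

with $\eta,\delta,\alpha>0$. Set $\beta=\sqrt{\eta/\delta}$. A *patch* is a smooth, positive, radially symmetric stationary solution $U$ on $\mathbb R^d$ such that

$$U\sim a|\mathbf x|^{-(d-1)/2}e^{-\beta|\mathbf x|}\quad(|\mathbf x|\to\infty),\qquad |\partial^mU|\le C_mU\ \text{ for all }m, \tag{2}$$

with $a>0$.

Let $\mathcal L=F'(U)$ act in $L^2(\mathbb R^d)$. The quadratic form of $-\mathcal L$ is

$$\int\alpha U|\nabla^2\phi|^2+\delta|\nabla\phi|^2+\eta|\phi|^2,$$

plus terms bounded by $C\int U(|\nabla^2\phi|+|\nabla\phi|+|\phi|)(|\nabla\phi|+|\phi|)$. These terms are compact perturbations, since $U\to0$ at infinity. Hence $\mathcal L$ generates an analytic semigroup, and its spectrum in $\operatorname{Re}\lambda>-\eta$ consists of isolated eigenvalues of finite multiplicity.

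We call the patch *stable* if its only spectrum in $\operatorname{Re}\lambda\ge0$ is the translational eigenvalue $0$, with algebraic multiplicity $d$. There is then a unique $\boldsymbol\psi=(\psi_1,\dots,\psi_d)$ with

$$\mathcal L^\dagger\psi_m=0,\qquad\int\psi_m\partial_nU=\delta_{mn}.$$

Testing this equation with $\psi_m$ times bounded smooth approximations of $e^{2\theta|\mathbf x|}$ gives $e^{\theta|\mathbf x|}\boldsymbol\psi\in L^2$ for small $\theta>0$, because the perturbation terms carry the factor $U$.

## 3. Interaction between localized patches

For a unit vector $\mathbf e$, the function

$$\mathcal Le^{\beta\mathbf e\cdot\mathbf x}=\left[(2\kappa-\gamma\beta^2-\alpha\beta^4)U-3U^2-\gamma\nabla^2U-\alpha\nabla^4U\right]e^{\beta\mathbf e\cdot\mathbf x}$$

is bounded. By symmetry there is a number $\mathcal A$ such that

$$\int_{\mathbb R^d}\boldsymbol\psi\,\mathcal Le^{\beta\mathbf e\cdot\mathbf x}\,d\mathbf x=\mathcal A\,\mathbf e. \tag{3}$$

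We use periodic boundary conditions, with an arbitrarily large period $\Lambda$. Place $N$ centres $X=(\mathbf X_1,\dots,\mathbf X_N)$ in one period, and let all sums over centres include the periodic images. Put

$$U_X=\sum_jU(\cdot-\mathbf X_j),\qquad r_{ij}=|\mathbf X_i-\mathbf X_j|,\qquad\mathbf e_{ij}=\frac{\mathbf X_i-\mathbf X_j}{r_{ij}},\qquad r=\min_{i\ne j}r_{ij}.$$

**Theorem 1.** *Let $U$ be a stable patch, $N\ge1$ and $0<\beta'<\beta$. There are $r_*,\epsilon_*,c,C>0$, independent of $\Lambda$, with the following property. Let $u(0)$ be smooth, positive and periodic, with $\epsilon:=\|u(0)-U_{X^0}\|_{H^6}\le\epsilon_*$ and $r(X^0)\ge r_*+1$. Then there are positions $X(t)$, with $|X(0)-X^0|\le C\epsilon$, such that as long as $r\ge r_*$ the solution exists, is positive, and satisfies*

$$\|u-U_X\|_{H^6}\le C\left(\epsilon e^{-ct}+e^{-\beta'r}\right), \tag{4}$$

$$\dot{\mathbf X}_i=\mathcal A\sum_{j\ne i}U(r_{ij})\,\mathbf e_{ij}+o\big(U(r)\big)+O(\epsilon e^{-ct}). \tag{5}$$

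*The term $o(U(r))$ refers to $r\to\infty$ and is uniform in $\Lambda$, $X$ and $t$.*

Patches therefore repel if $\mathcal A>0$ and attract if $\mathcal A<0$. For $N=1$, the theorem shows that a perturbed patch stays close to a translate of $U$ for all time. For a pair in one dimension, it justifies the law of [4] with $A=2a\mathcal A$. In two dimensions the coefficient is an integral over the plane, whereas the calculation in [4] is restricted to the line joining the centres.

## 4. Stable patches that attract

### 4.1. Parameter regime

Let $d=1$. Rescaling $u$, $x$ and $t$, any positive parameters can be brought to $\delta=\gamma$ and $\eta=4\delta$, so that $\beta=2$. We write the remaining three as

$$\delta=\gamma=\frac q6,\qquad\eta=\frac{2q}3,\qquad\kappa=1+\frac{2q}3+\frac{q\nu}6,\qquad\alpha=\frac{q\ell^4}6. \tag{6}$$

In the time $\tau=qt/6$, Eq. (1) becomes

$$\partial_\tau u=(1-u)\left(u''-4u+\frac6qu^2\right)+\nu u^2-\ell^4uu''''. \tag{7}$$

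We take $\ell$ small and

$$q=1+E\ell^2,\qquad\nu=\sigma\ell^{5/2},\qquad1<E<3,\qquad\sigma>0. \tag{8}$$

Since $\eta/\kappa^2\to6/25<1/4$, this regime lies in the bistable range.

### 4.2. Sign of the interaction

**Theorem 2.** *Let $(E,\sigma)$ range over a compact subset of $(1,3)\times(0,\infty)$. For all sufficiently small $\ell$, Eq. (1) with parameters (6) and (8) has a stable patch $U$ with a single maximum. As $\ell\to0$,*

$$U\to\operatorname{sech}^2x\ \text{ in }C^2(\mathbb R),\qquad a\to4,\qquad\mathcal A\to-1.$$

Undoing the rescalings, these parameters contain an open set in the space of all five positive coefficients of Eq. (1).

Consider two of these patches at distance $r(0)\le(\Lambda-1)/2$. Equation (5) gives

$$\dot r=2a\mathcal A\left[e^{-2r}-e^{-2(\Lambda-r)}\right]+o(e^{-2r})+O(\epsilon e^{-ct}),\qquad2a\mathcal A\to-8. \tag{9}$$

The last term causes a total displacement $O(\epsilon)$. Hence, for large $r_*$ and small $\epsilon$, **the distance falls to $r_*$ in finite time, however far apart the patches start.** In particular, the pair moves away from even spacing.

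### 4.3. Stabilization mechanism

For $\ell=\nu=0$, Eq. (7) has the solution $q\operatorname{sech}^2x$, which is the usual critical nucleus. The factor $1-u$ acts as a mobility. In regime (8) it nearly vanishes at the top of the patch, and this removes the growing mode of the nucleus.

In the layer $x=\ell\xi$, the mobility and the fourth derivative combine into a harmonic oscillator,

$$H=-\partial_\xi^2+\xi^2-E.$$

Let $g$ be the bounded solution of $Hg=1$, and set $I=\int g$ and $J=\int g^2$. We find

$$I=\frac\pi2\,\frac{\Gamma\!\left(\frac{1-E}4\right)}{\Gamma\!\left(\frac{3-E}4\right)}<0\qquad(1<E<3). \tag{10}$$

The height and the width of the patch are then slow variables. Appendix B shows that an even mode with $\operatorname{Re}\lambda\ge0$ would have $\lambda=\sqrt\ell\,(z+o(1))$, where

$$|I|z^2+\sigma Jz+3=0. \tag{11}$$

Both roots have negative real part, so no such mode exists. The flanks keep a positive mobility, and they attract a neighbour as the flanks of the nucleus do.

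## 5. Conclusions

Well separated stable patches of Eq. (1) obey the law (5), and its coefficient is negative on an open set of parameters. Repulsion is therefore not a consequence of the model or of its monotone tails.

The example has $\gamma\kappa/\delta\approx5/3$, while the pair simulations of [4] have $\gamma\kappa/\delta=15$, so it does not conflict with those simulations. It is one-dimensional. We have not determined the sign of $\mathcal A$ in two dimensions, nor whether attracting patches merge or bind below the distance $r_*$.

## Appendix A. Derivation of the interaction law

We use the modulation approach of [8,9]. The degeneracy is handled by a damping estimate for high derivatives, a device borrowed from shock stability theory [10].

Write $U_j$ and $\boldsymbol\psi_j$ for the translates centred at $\mathbf X_j$. Let $\|\cdot\|_k$ be the $H^k$ norm over one period; $\|\cdot\|_6$ controls the $C^4$ norm. We may assume that $\beta'$ is close to $\beta$. We work on a time interval where $u>0$, $r\ge r_*$ and $\phi=u-U_X$ is small in $H^6$, and close this assumption in A.3.

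### A.1. Equations for the positions

Fix $X$ by the conditions $\int_{\mathbb R^d}\boldsymbol\psi_i\phi=0$. Their Jacobian in $X$ is close to the identity, so the implicit function theorem applies. The remainder obeys

$$\partial_t\phi=-\alpha u\nabla^4\phi+(\delta-\gamma u)\nabla^2\phi+b_0\phi+G,\qquad G=\mathcal R+\sum_j\dot{\mathbf X}_j\cdot\nabla U_j. \tag{A1}$$

Here $\mathcal R=F(U_X)$, and $b_0$ is a polynomial in $\phi$, $U_X$ and derivatives of $U_X$. Since $F(U_j)=0$, we have $|\partial^m\mathcal R|\le C_m\sum_{j\ne k}U_jU_k$. Hence $\|\mathcal R\|_6\le Ce^{-\beta'r}$.

Differentiate the conditions in time. The linearization about $U_i$ drops out because $\mathcal L^\dagger\boldsymbol\psi=0$. Also $\int|\boldsymbol\psi_i|\sum_{j\ne i}U_j\le Ce^{-c_0r}$ for some $c_0>0$. Therefore

$$\dot{\mathbf X}_i=-\int\boldsymbol\psi_i\mathcal R+O\Big((e^{-c_0r}+\|\phi\|_6)(\|\phi\|_6+|\dot X|)\Big). \tag{A2}$$

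In particular, $|\dot X|+\|G\|_6$ is at most $Ce^{-\beta'r}$ plus a small multiple of $\|\phi\|_6$.

### A.2. Damping of high derivatives

Apply $\partial^m$ to (A1), with $|m|\le6$, multiply by $f=\partial^m\phi$ and integrate. Sort the terms of $\partial^m(u\nabla^4\phi)$ by the number of derivatives falling on $u$.

- With none,
$$\int uf\nabla^4f=\int u|\nabla^2f|^2-2\int D^2u(\nabla f,\nabla f)+\tfrac12\int f^2\nabla^4u.$$
- With one, write $f=\partial_ih$. The term is $\int\nabla^2h\,\nabla^2(\partial_iu\,\partial_ih)$, whose highest part equals $-\frac12\int\partial_i^2u\,|\nabla^2h|^2$.
- With two, integrate by parts once.
- With three or more, at most seven derivatives fall on $\phi$, and the Sobolev inequality applies directly.

Apart from $\int u|\nabla^2f|^2$, all these terms, and those containing $\gamma$ or $b_0$, are bounded by

$$C\int(u+|D^2u|)|D^7\phi|^2+C\|\phi\|_6\|\phi\|_7.$$

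By (2), $|D^2u|\le Cu+C\|\phi\|_6$. Since $u>0$, for every $\varepsilon>0$ we have

$$\int u|\nabla f|^2=-\int uf\nabla^2f+\tfrac12\int f^2\nabla^2u\le\varepsilon\int u|\nabla^2f|^2+C_\varepsilon\int f^2.$$

The dissipation $\sum_m\int(\alpha u|\nabla^2f|^2+\delta|\nabla f|^2)$ thus absorbs all terms of top order. Interpolating $H^6$ between $L^2$ and $H^7$ gives

$$\frac d{dt}\|\phi\|_6^2\le-c\|\phi\|_6^2+C\|\phi\|_0^2+Ce^{-2\beta'r}. \tag{A3}$$

No lower bound on $u$ enters the constants.

### A.3. Decay of the remainder

Let $\Pi f=\nabla U\cdot\int\boldsymbol\psi f$. By stability,

$$M(f)=\int_0^\infty\|e^{t\mathcal L}(1-\Pi)f\|_{L^2}^2\,dt$$

is a bounded quadratic form on $L^2(\mathbb R^d)$. Along $\partial_tf=\mathcal Lf+k$, its derivative is at most $-\|(1-\Pi)f\|^2+C\|f\|\,\|k\|$.

Take a cutoff $\chi$ equal to $1$ for $|\mathbf x|\le R_0$ and to $0$ for $|\mathbf x|\ge2R_0$, with derivatives $O(1/R_0)$. Put

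$$\phi_i=\chi\,\phi(\cdot+\mathbf X_i)\quad(1\le i\le N),\qquad\phi_0=\Big(1-\sum_j\chi(\cdot-\mathbf X_j)\Big)\phi.$$

Then $\partial_t\phi_i=\mathcal L\phi_i+k_i$ and $\partial_t\phi_0=(\delta\nabla^2-\eta)\phi_0+k_0$. The sources consist of commutators with the cutoffs, tails of patches, nonlinear terms, terms proportional to $\dot X$, and $G$. They contain at most four derivatives of $\phi$. Given $\varepsilon>0$, take $R_0$ large, then $r_*$ large and $\|\phi\|_6$ small. With the conditions fixing $X$, this gives

$$\|k_i\|_{L^2}\le\varepsilon\|\phi\|_6+Ce^{-\beta'r},\qquad\|\Pi\phi_i\|_{L^2}\le\varepsilon\|\phi\|_6.$$

The functional

$$\mathcal E=\sum_{i=1}^NM(\phi_i)+\|\phi_0\|_0^2+\mu\|\phi\|_6^2$$

is equivalent to $\|\phi\|_6^2$. Choose $\mu$ small enough to absorb the term $C\|\phi\|_0^2$ in (A3), and then $\varepsilon$ small. We obtain $\dot{\mathcal E}\le-c\mathcal E+Ce^{-2\beta'r}$. Since $|\dot r|$ is small, Gronwall's inequality gives (4), and $\phi$ stays small.

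Finally, Eq. (1) has the form $\partial_tu=\delta\nabla^2u+ku$ with $k$ bounded, so $\min u(t)\ge e^{-Ct}\min u(0)$. The equation therefore remains uniformly parabolic on bounded time intervals. By the local theory of quasilinear parabolic equations [11], the solution continues as long as $r\ge r_*$.

### A.4. Evaluation of the force

The part of $\mathcal R$ that is linear in the other patches is $\sum_{j\ne i}[F'(U_i)-F'(0)]U_j$. The rest is bounded by sums of $U_iU_j^2$ and $U_jU_k$, with $i,j,k$ distinct. By the triangle inequality and the exponential decay of $\boldsymbol\psi$, the rest contributes $O(e^{-(\beta+c)r})$ to (A2).

Let $\mathbf X_j-\mathbf X_i=s\mathbf e$. By (2), as $s\to\infty$,

$$U(\mathbf x-s\mathbf e)/U(s)\to e^{\beta\mathbf e\cdot\mathbf x}$$

locally uniformly, with all derivatives. Moreover $U(\mathbf x)U(\mathbf x-s\mathbf e)\le CU(s)$ and $F'(0)e^{\beta\mathbf e\cdot\mathbf x}=0$. Dominated convergence and (3) give

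$$\int\boldsymbol\psi_i[F'(U_i)-F'(0)]U_j=U(s)\big(\mathcal A\mathbf e+o(1)\big).$$

By (4), the error in (A2) is $o(U(r))+O(\epsilon e^{-ct})$ once $\beta'>\max(\beta-c_0,\beta/2)$. Since $\mathbf e_{ij}=-\mathbf e$, this proves (5). ∎

## Appendix B. Construction and stability of the attracting patches

We use the time $\tau$ and the notation

$$Q=\operatorname{sech}^2x,\quad T=\tanh x,\quad\rho=(\ell^2+T^2)^{1/2},\quad w=4-12Q,\quad L=\partial_x^2-w.$$

Then $LQ'=0$ and $LQ=6Q^2$. The norm $\|\cdot\|$ is that of $L^2(\mathbb R)$. Limits are taken as $\ell\to0$, and constants are independent of $\ell$. In compactness arguments we pass to subsequences along which $E$ and $\sigma$ also converge.

### B.1. The layer at the top

**Lemma 1.** *Equation (10) holds, and $\langle HY,Y\rangle>0$ for every nonzero $Y$ in the form domain with $\int Y=0$.*

*Proof.* The Fourier transform commutes with $H$, so $H\hat g=2\pi\delta_0$ and $I=\hat g(0)$. Thus $\hat g(k)$ is a multiple of the parabolic cylinder function $D_{(E-1)/2}(\sqrt2|k|)$. Its value and slope at zero give (10).

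For $1<E<3$, the operator $H$ has one negative eigenvalue and no kernel. Since $\langle Hg,g\rangle=I<0$, it is positive on the subspace $\langle HY,g\rangle=0$, which is $\int Y=0$. This is the Vakhitov–Kolokolov argument [12]. ∎

**Lemma 2.** *Let $\mathcal H=-\ell^4\partial_x^2+W$, with $W=\sinh^2x-E\ell^2+o(1)\rho^2/Q$ uniformly. For small $\ell$, $\mathcal H$ is invertible, and for $j=0,1$,*

$$|h|\le\rho^jQ\quad\Longrightarrow\quad|\mathcal H^{-1}h|\le C\rho^{j-2}Q^2. \tag{B1}$$

*Moreover $\ell^2(\mathcal H^{-1}Q)(\ell\xi)\to g(\xi)$ locally uniformly. If $h$ is as in (B1) and $h\to h_0$ uniformly, then $\mathcal H^{-1}h\to h_0/\sinh^2x$ weakly away from $x=0$.*

*Proof.* The function $B=\rho^{j-2}Q^2$ satisfies $|B''|\le CB/\rho^2$. For a large fixed $R$ and $|x|\ge R\ell$, we have $W\ge\rho^2/(2Q)$, and hence $\mathcal HB\ge\rho^jQ/4$. For a decaying solution of $\mathcal Hp=h$, comparison gives

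$$\sup\frac{|p|}B\le4\sup\frac{|h|}{\rho^jQ}+\sup_{|x|\le R\ell}\frac{|p|}B.$$

If the bound in (B1) failed, we could normalize $\sup|p|/B=1$ with the first term on the right tending to zero. Then $\ell^{2-j}p(\ell\xi)$ would converge to a nonzero bounded solution of $HY=0$, and there is none.

Taking $h=0$ shows that $\mathcal H$ is injective. It is self-adjoint with compact resolvent, hence invertible. The two limits follow by passing to the limit in $\mathcal Hp=h$, in the variables $\xi$ and $x$ respectively. ∎

### B.2. Stationary profile

Let $Z$ be the even solution of $LZ=0$ with $Q'Z'-Q''Z=1$. It satisfies $|Z|+|Z'|\le C/Q$. For $x>0$ define

$$\mathcal Gf=-Q'\int_0^xZf-Z\int_x^\infty Q'f.$$

For even $f$, the even extension solves $L\mathcal Gf=f$. With $\|f\|_*=\sup\rho^2Q^{-2}|f|$, direct integration gives

$$|\mathcal Gf|\le C\ell^{-1}|\ln\ell|\,\|f\|_*\,\rho Q,\qquad|(\mathcal Gf)'|\le C\ell^{-1}\|f\|_*\,Q.$$

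Put $U=qQ+v$ with $v=\mathcal Gf$, and

$$P:=U''-4U+6U^2/q=f+6v^2/q.$$

The stationary form of (7) is

$$-\ell^4P''+(1/U-1)P=-\nu U+\ell^4\Theta,$$

where $\Theta=(4-12U/q)(P+4U-6U^2/q)-12U'^2/q$. Lemma 2 applies to $\mathcal H_0=-\ell^4\partial_x^2+1/(qQ)-1$. The problem becomes

$$f=-\frac{6v^2}q+\mathcal H_0^{-1}\left[-\nu U+\ell^4\Theta-\Big(\frac1U-\frac1{qQ}\Big)P\right]. \tag{B2}$$

On a ball $\|f\|_*\le C_0\nu$ of even continuous functions, we have $|\Theta|\le CQ$ and

$$\|v^2\|_*\le C\nu\ell^{1/2}\ln^2\ell,\qquad\Big|\frac1U-\frac1{qQ}\Big||P|\le C\nu\ell^{1/2}|\ln\ell|\,Q.$$

So the right side of (B2) equals $-\nu\mathcal H_0^{-1}Q+o(\nu)$ in $\|\cdot\|_*$. The same bounds applied to differences give the Lipschitz constant $O(\ell^{1/2}\ln^2\ell)$. For large $C_0$ there is therefore a fixed point, and

$$\begin{gathered}|v|\le C\ell^{3/2}|\ln\ell|\,\rho Q,\qquad|v'|\le C\ell^{3/2}Q,\\|P|\le C\ell^{5/2}\rho^{-2}Q^2,\qquad P(\ell\xi)=-\sigma\ell^{1/2}\big(g(\xi)+o(1)\big).\end{gathered} \tag{B3}$$

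It follows that $U>0$, that $U\to Q$ in $C^2$, and that $U'<0$ for $x>0$. The formula for $\mathcal G$ gives $Ue^{2x}\to a$ as $x\to\infty$, with $a=4+o(1)$.

It remains to check the derivative bounds in (2), at fixed $\ell$. They hold up to second order. The function $V=U''$ solves

$$-\ell^4V''+(1/U-1)V=(1-U)(4-6U/q)-\nu U.$$

Suppose they hold up to order $k+1$. Differentiating this equation $k-1$ times shows that $V^{(k+1)}$ is bounded, and hence so is $V^{(k)}$. Differentiating once more shows that $[-\ell^4\partial_x^2+1/U-1]V^{(k)}$ is bounded. Comparison with a multiple of $Q$ at large $|x|$ gives $V^{(k)}=O(U)$, which completes the induction.

### B.3. Kernel of $\mathcal L^\dagger$ and the coefficient $\mathcal A$

Using the stationary equation to eliminate $U''''$, we have

$$\mathcal L\phi=(1-U)(L+12v/q)\phi-\ell^4U\phi''''+(\nu U-P/U)\phi.$$

From now on let $W=1/U-1-\ell^4w$, which satisfies the hypothesis of Lemma 2 by (B3). The identity

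$$(L\phi)''+wL\phi=\phi''''-2w'\phi'-(w''+w^2)\phi$$

yields the factorization

$$\mathcal L=U\mathcal HL-P/U+\mathcal B,\qquad\mathcal B\phi=b\phi-2\ell^4Uw'\phi'. \tag{B4}$$

Here $b=\nu U+12(1-U)v/q-\ell^4U(w''+w^2)$, so $|b|\le C\ell\rho Q$.

If $\phi$ is in the domain of $\mathcal L$, testing $\mathcal L\phi\in L^2$ with cutoffs times $\bar\phi''$ shows that $\phi''$, $\sqrt U\phi'''$ and $U\phi''''$ lie in $L^2$. This justifies the integrations by parts below.

For odd $h$, set $p=\mathcal H^{-1}h$ and $\psi=p/U$. Then

$$\mathcal L^\dagger\psi=Lh-\mathcal Kh,\qquad\mathcal Kh=(P/U-b)\psi-2\ell^4(w'p)'.$$

If $|h|\le\rho Q$, Lemma 2 gives $|\psi|\le CQ/\rho$ and $|p''|\le C\ell^{-4}Q$. Interpolation then gives $|p'|\le C\ell^{-5/2}Q$. Consequently

$$\int|\mathcal Kh|/Q\le C\int(\ell^{5/2}\rho^{-3}+\ell)Q\le C\ell^{1/2}.$$

For odd $f$ with $\int Q'f=0$, the odd extension of $\mathcal Gf$ solves $L\mathcal Gf=f$, and $|\mathcal Gf|\le C|T|Q\int|f|/Q$. A Neumann series therefore solves

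$$h=Q'+\mathcal G(\mathcal Kh-\varsigma QQ'),\qquad\varsigma=\frac{\int Q'\mathcal Kh}{\int QQ'^2},$$

with $|h-Q'|\le C\ell^{1/2}\rho Q$. Now $\mathcal L^\dagger\psi=-\varsigma QQ'$. Pairing with $U'$, which satisfies $\mathcal LU'=0$, gives $\varsigma=0$. Thus

$$\mathcal L^\dagger\psi=0,\qquad|\rho\psi|\le CQ,\qquad\rho\psi\rightharpoonup Q'/|T|\ \text{ in }L^2. \tag{B5}$$

In particular,

$$\int\psi U'\to\int Q'^2/T^2=4\int Q^2=\frac{16}3. \tag{B6}$$

Next,

$$\mathcal Le^{2x}=\left[12(1-U)U/q+\nu U-P/U-16\ell^4U\right]e^{2x}.$$

The bracket is even, is $O(Q)$, and tends to $12T^2Q$. Since $\psi$ is odd, we may replace $e^{2x}$ by $\sinh2x=2T/Q$ when pairing with $\psi$. By (B5),

$$\int\psi\,\mathcal Le^{2x}\to24\int Q'T=-48\int QT^2=-32.$$

Dividing by (B6) gives $-6$ in the time $\tau$. In the time $t$ this is $\mathcal A\to-1$.

### B.4. Spectrum of $\mathcal L$

For a function $y$, put $S^2=\int\rho^2|y|^2+\ell^4U|y'|^2$.

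**Lemma 3.** *For small $\ell$,*

$$\operatorname{Re}\int\bar y\,U\mathcal Hy\ge cS^2-C\ell\,\Big|\int Qy\Big|^2.$$

*Proof.* The left side equals $\int\ell^4U|y'|^2+\tilde W|y|^2$, where

$$\tilde W=UW-\ell^4U''/2=T^2-E\ell^2+o(1)\rho^2.$$

Suppose the claim fails. Then there is a sequence with $\ell\to0$ and $S=1$, along which this form has nonpositive upper limit and $\ell^{1/2}\int Qy\to0$.

The functions $\ell^{3/2}y(\ell\xi)$ converge weakly in $H^1_{\rm loc}$ to some $Y$ in the form domain of $H$. By Cauchy–Schwarz, the region $|x|>R\ell$ contributes $O(R^{-1/2})$ to $\ell^{1/2}\int Qy$. Hence $\int Y=0$.

Since $\tilde W\ge\rho^2/2$ in that region, lower semicontinuity gives $\langle HY,Y\rangle\le0$. So $Y=0$ by Lemma 1. The form is then at least $1/2-o(1)$, a contradiction. ∎

We also use two inequalities. For $\phi\in H^1(\mathbb R)$ that is $H^2$ on each half-line,

$$\|\phi\|_{H^1}\le C\big(\|TL\phi\|+\|\sqrt Q\phi\|\big),\qquad\big\|(\phi-\phi(0)Q)/T\big\|\le C\|\phi\|_{H^1}. \tag{B7}$$

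The second is Hardy's inequality. The first follows from the identity

$$-\operatorname{Re}\int(\phi''-4\phi)(2T\bar\phi'+T^2\bar\phi)=\|\phi'\|^2+4\|\phi\|^2-8\|\sqrt Q\phi\|^2+2\operatorname{Re}\int TQ\phi'\bar\phi.$$

Suppose now that the patch is not stable along a sequence $\ell\to0$. By (B6), $U'$ does not start a Jordan chain. So there is an eigenfunction $\phi$ with $\operatorname{Re}\lambda\ge0$ that is either even, or odd with $\int\psi\phi=0$. Normalize $\|\sqrt Q\phi\|=1$ and put $y=L\phi$. By (B4),

$$U\mathcal Hy=(\lambda+P/U)\phi-\mathcal B\phi. \tag{B8}$$

**Step 1: bounds.** By (B3), (B4) and (B7),

$$\|\mathcal B\phi/\rho\|\le C\ell\|\phi\|_{H^1},\qquad\|P\phi/(U\rho)\|\le C|\phi(0)|+C\ell^{1/2}\|\phi\|_{H^1}.$$

The integral $\int\phi\bar y$ is real and at most $12$, and $\int Qy=6\int Q^2\phi$ is bounded. Pairing (B8) with $\bar y$ and using Lemma 3 gives

$$S^2\le C(|\lambda|+\ell)+CS\big(|\phi(0)|+\ell^{1/2}\|\phi\|_{H^1}\big). \tag{B9}$$

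By (B7), $\|\phi\|_{H^1}\le C(1+S)$, and hence $|\phi(0)|\le C(1+S)^{1/2}$. Pairing (B8) with $Q\bar\phi$ gives

$$|\lambda|\le C(1+S)+C\ell^2S^2.$$

Together with (B9), these show that $S$, $\lambda$ and $\|\phi\|_{H^1}$ are bounded.

**Step 2: the limit.** Along a subsequence, $\lambda\to\lambda_*$ and $\phi\rightharpoonup\phi_*$ in $H^1$, with $\|\sqrt Q\phi_*\|=1$. Away from the origin, $\lambda_*\phi_*=T^2L\phi_*$, and $TL\phi_*\in L^2$.

If $\lambda_*\ne0$, then $\phi_*/T\in L^2$, so $\phi_*(0)=0$ and

$$\lambda_*\|\phi_*/T\|^2=-\int Q'^2\,|(\phi_*/Q')'|^2\le0.$$

This contradicts $\operatorname{Re}\lambda_*\ge0$. Hence $\lambda_*=0$, and $\phi_*$ is a multiple of $Q'$ on each half-line. After multiplying $\phi$ by a constant, $\phi_*=Q'$ in the odd case and $\phi_*=|Q'|$ in the even case.

In particular $\phi(0)\to0$, so (B9) gives $S\to0$. Applying (B7) to $\phi-\phi_*$ shows that $\phi\to\phi_*$ in $H^1$. With $\tilde\phi=\phi-\phi(0)Q$, it also gives

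$$\tilde\phi/\rho\to\phi_*/|T|\quad\text{strongly in }L^2. \tag{B10}$$

**Step 3: odd modes.** Here $\tilde\phi=\phi$. By (B5) and (B10), $\int\psi\phi\to16/3$, which contradicts $\int\psi\phi=0$.

**Step 4: even modes.** Write $\lambda=\ell^{1/2}z$ and $\phi(0)=\ell^{1/2}s$. We pair (B8) with

$$\zeta_0=U^{-1}\mathcal H^{-1}Q,\qquad\zeta_1=U^{-1}\mathcal H^{-1}|Q'|.$$

By Lemma 2, $|\zeta_j|\le C\rho^{j-2}Q$.

For $\zeta_0$, the left side is

$$\int Qy=6\int Q^2\phi\to6\int Q^2|Q'|=4.$$

On the right, split $\phi=\phi(0)Q+\tilde\phi$. Lemma 2, (B3) and dominated convergence in $\xi$ give

$$\ell\int Q\zeta_0\to I,\qquad\ell^{1/2}\int(P/U)Q\zeta_0\to-\sigma J.$$

The functions $\ell^{1/2}Q/\rho$ tend weakly to zero in $L^2$, so (B10) gives $\int|\tilde\phi\zeta_0|=o(\ell^{-1/2})$. Also $P/U=O(\ell^{1/2})$, and the term with $\mathcal B$ is $O(\ell^{1/2})$. Thus

$$4=s\big[Iz-\sigma J+o(1+|z|)\big]+o(1+|z|). \tag{B11}$$

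Since $I<0$ and $\operatorname{Re}z\ge0$, we have $|Iz-\sigma J|\ge c(1+|z|)$. Hence $s$ is bounded.

For $\zeta_1$, the left side is $\int|Q'|L\phi=4\phi(0)$, because $L|Q'|=4\delta_0$. On the right:

- Since $\rho\zeta_1\rightharpoonup|Q'|/|T|$, (B10) gives $\int\tilde\phi\zeta_1\to16/3$.
- The part $\phi(0)Q$ contributes $O\big(\ell|\ln\ell|(1+|z|)\big)$.
- The terms with $P\tilde\phi/U$ and with $\mathcal B$ are $O(\ell)$.

Dividing by $\ell^{1/2}$,

$$4s=\tfrac{16}3z+o(1+|z|). \tag{B12}$$

So $z$ is bounded as well. By (B11) and (B12), any limit point of $z$ satisfies $z(Iz-\sigma J)=3$, which is Eq. (11). Both roots have negative real part, contradicting $\operatorname{Re}z\ge0$. The patch is therefore stable, and Theorem 2 is proved. ∎

## References

1. R. Lefever and O. Lejeune, Bull. Math. Biol. **59**, 263 (1997).
2. O. Lejeune and M. Tlidi, J. Veg. Sci. **10**, 201 (1999).
3. O. Lejeune, M. Tlidi and P. Couteron, Phys. Rev. E **66**, 010901 (2002).
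4. M. Tlidi, E. Berríos-Caro, D. Pinto-Ramo, A. G. Vladimirov and M. G. Clerc, arXiv:1912.10875; Physica D **414**, 132708 (2020).
5. E. Berríos-Caro, M. G. Clerc, D. Escaff, C. Sandivari and M. Tlidi, Sci. Rep. **10**, 5740 (2020).
6. Y. R. Zelnik, H. Uecker, U. Feudel and E. Meron, *Desertification by front propagation?*, arXiv:1703.01280.
7. P. Parra-Rivas and C. Fernandez-Oto, *Formation of localized states in dryland vegetation: bifurcation structure and stability*, arXiv:1912.07440.
8. S.-I. Ei, J. Dynam. Differential Equations **14**, 85 (2002).
9. S. Zelik and A. Mielke, Mem. Amer. Math. Soc. **198**, no. 925 (2009).
10. C. Mascia and K. Zumbrun, Arch. Ration. Mech. Anal. **172**, 93 (2004).
11. A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems* (Birkhäuser, 1995).
12. N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).
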